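\documentclass{amsart}

\usepackage{amsmath, amssymb, mathrsfs}

\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\val}{{\rm val}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Invariant norms in positive characteristic]{Invariant norms in positive characteristic: the case of linear cuspidal support}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a split reductive group over a local field $F$ of characteristic $p$. Let $\pi$ be an irreducible smooth $\overline{\mathbb{Q}}_p$-representation of $G(F)$ whose cuspidal support lies on a product of general linear groups and has no exponent $1/2$. We prove that $\pi$ has an invariant norm if and only if it is locally integral. For these representations this answers a question of Vign\'eras and Dat, with no restriction on $p$ or on the depth. The proof embeds a parabolically induced representation, with exponent in an arbitrary chamber, into a space of automorphic forms over a function field. It also shows that the Aubert dual of a discrete series with such a support is a local component of a square integrable automorphic representation.
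\end{abstract}

\maketitle

\section{Introduction}

Let $F = \mathbb{F}_q((t))$, with $q$ a power of $p$, and let $G$ be a split connected reductive group. Fix an isomorphism $\mathbb{C} \simeq \overline{\mathbb{Q}}_p$, so that a smooth complex representation $\pi$ of $G(F)$ is also a $p$-adic vector space. If an irreducible $\pi$ has a $G(F)$-invariant $p$-adic norm, then it is \emph{locally integral}: for every compact open subgroup $K$, the space $\pi^K$ has a norm for which all the operators
\begin{equation*}
   [KgK] = \sum_{x \in KgK/K} \pi(x)
\end{equation*}
have norm at most $1$. Whether the converse holds is a question that goes back to Vign\'eras \cite{vi} and Dat \cite{dat}. It is a smooth counterpart of the Breuil--Schneider conjecture \cite{bs}, and the necessary condition on exponents is due to Emerton \cite{em}.

Local methods have produced norms for tamely ramified principal series of $\GL_2$ \cite{vi,ks} and for certain unramified representations in higher rank \cite{gk}. Over $p$-adic fields, Sorensen \cite{so} treated locally algebraic representations built on discrete series, using the supremum norm on automorphic forms. Two difficulties stand in the way of a general result. The inducing data can be wildly ramified. Moreover, a norm need not pass to a quotient, so that a norm on a standard module says nothing about its Langlands quotient.

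We treat both difficulties when the cuspidal support is \emph{linear}, meaning that it lies on a Levi subgroup $M \simeq \GL_{n_1} \times \cdots \times \GL_{n_r}$. Up to changing the center of $G$, every Levi subgroup of type $A$ has this form (\S~2.5). Let $P = MN$ be a parabolic subgroup, and let $\sigma$ be an irreducible supercuspidal representation of $M(F)$ with real exponent $\nu$. Our only other hypothesis is
\begin{equation} \label{hyp}
   \langle \nu, \alpha^\vee \rangle \neq -\tfrac{1}{2} \quad \text{for every root } \alpha \text{ occurring in } N.
\end{equation}
It holds for every $P$ when $\nu$ is integral. In Theorem~4.3 we prove that, for every irreducible subrepresentation $\pi$ of the normalized induced representation ${\rm Ind}_P^G \sigma$,
\begin{equation} \label{main}
   \pi \text{ has an invariant norm} \iff \pi \text{ is locally integral} \iff y_\sigma \in {\rm conv}(W\rho).
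\end{equation}
Here $y_\sigma$ is the $p$-adic valuation of the central character of $\sigma$, $W$ is the Weyl group and $\rho$ is half the sum of the positive roots. The group $G$ may be exceptional, $p$ may be a bad prime, $\sigma$ may have any depth, and $\pi$ need not be generic. We do not settle the question when $M$ is not linear or when \eqref{hyp} fails; see \S~4.5.

The criterion comes from a global statement, Theorem~3.3: under \eqref{hyp}, the whole of ${\rm Ind}_P^G \sigma$ embeds in a space of automorphic forms. Langlands \cite{lan} showed that the constituents of a representation induced from a cuspidal one are \emph{subquotients} of the space of automorphic forms, but for norms we need subrepresentations. This is a much stronger property. For instance, it forces Aubert duals of discrete series to occur in the discrete spectrum (\S~4.4). The closest earlier results of that kind concern the residual spectrum of $\GL_n$ \cite{mw89} and the unramified Eisenstein spectrum \cite{ko}.

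To globalize $\sigma$ we combine the theorem of Katz and Gabber \cite{katz} with the global Langlands correspondence \cite{laf}, a technique used by Henniart and Lomel\'i \cite{hl}. The global parameter then has the same image as the local one, so every local reducibility is matched by a pole of a global $L$-function. We arrange for $\sigma$ to occur at several places. A suitable choice of vectors at the additional places gives an Eisenstein series that is holomorphic at $\nu$, and in whose constant term the inducing vector can be isolated.

\section{Induced representations and their globalization}

\noindent{\bf 2.1} We regard $G$ as defined over $\mathbb{F}_q$. Let $T \subset M$ be a split maximal torus, and let $A$ be the center of $M$, which is a torus. The letter $\alpha$ always denotes a root of $T$. Put $\fa = X^*(T) \otimes \mathbb{R}$ and $\fa_M = X^*(M) \otimes \mathbb{R}$. The latter is the subspace of $\fa$ fixed by the Weyl group $W_M$ of $M$. An element $\lambda \in \fa_{M,\mathbb{C}}$ defines a character $|\cdot|^\lambda$ of $M(F)$. We write $\sigma = \sigma_0 \otimes |\cdot|^\nu$, with $\sigma_0$ unitary and $\nu \in \fa_M$.

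Let $W(M) = N_G(M)/M$, and let $\mathscr{P}(M)$ be the set of parabolic subgroups with Levi factor $M$. For $Q \in \mathscr{P}(M)$, let $N_Q$ be its unipotent radical, $\overline{Q}$ its opposite, and $\Delta(Q)$ the set of indivisible roots of $A$ in $N_Q$. Put
\begin{equation*}
   i_Q(\lambda) = {\rm Ind}_Q^G (\sigma_0 \otimes |\cdot|^\lambda).
\end{equation*}
Restriction to $G(\mathbb{F}_q[[t]])$ realizes these representations on a space independent of $\lambda$.

Let $\beta$ be an indivisible root of $A$. We say that $\alpha$ lies over $\beta$ if $\alpha|_A$ is a positive multiple of $\beta$. Choose such an $\alpha$ and set $\ell_\beta(\lambda) = \langle \lambda, \alpha^\vee \rangle$. Another choice multiplies $\ell_\beta$ by a positive number. We write $\ord_\beta$ for the order of a meromorphic function along the hyperplane
\begin{equation*}
   H_\beta = \left\{ \lambda \in \fa_{M,\mathbb{C}} : \ell_\beta(\lambda) = \ell_\beta(\nu) \right\}.
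\end{equation*}
We have $H_\beta = H_\gamma$ only if $\gamma = \pm\beta$.

\bigskip

\noindent{\bf 2.2} Let $\varphi : \mathcal{W}_F \rightarrow \widehat{M} = \prod \GL_{n_i}(\mathbb{C})$ be the Langlands parameter of $\sigma_0$ \cite{lrs}. Each of its components is an irreducible representation with finite image, twisted by a unitary unramified character. Let $\varphi_\lambda$ be the parameter of $\sigma_0 \otimes |\cdot|^\lambda$.

Let $r_\beta$ be the representation of $\widehat{M}$ on the sum of the root spaces $\widehat{\mathfrak{g}}_{\alpha^\vee}$, for $\alpha$ over $\beta$. Its dual is $r_{-\beta}$. Decompose $r_\beta$ into weight spaces for the center $Z(\widehat{M})$. On the weight space containing $\widehat{\mathfrak{g}}_{\alpha^\vee}$, passing from $\varphi$ to $\varphi_\lambda$ amounts to twisting by $|\cdot|^{\langle \lambda, \alpha^\vee \rangle}$. Define
\begin{equation*}
   a_\beta = \dim {\rm Hom}_{\mathcal{W}_F}(1, r_\beta \circ \varphi_\nu), \qquad
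   b_\beta = \dim {\rm Hom}_{\mathcal{W}_F}(|\cdot|^{-1}, r_\beta \circ \varphi_\nu).
\end{equation*}
Then $a_\beta = a_{-\beta}$. Since $\varphi$ is unitary, $a_\beta = 0$ unless $\ell_\beta(\nu) = 0$, and $b_\beta = 0$ unless $\ell_\beta(\nu) < 0$.

\bigskip

\noindent{\bf 2.3. Lemma.} \emph{There exist a global function field $k$, a set $S = \{v_1, \ldots, v_m\}$ of $m \geq 2$ places with $k_{v_i} = F$, and a continuous surjection $\kappa : \mathcal{W}_k \rightarrow \mathcal{W}_F$ preserving $|\cdot|$, with the following property. The parameter $\Phi = \varphi \circ \kappa$ is unramified outside $S$, and it corresponds to a unitary cuspidal automorphic representation $\Sigma$ of $M(\A_k)$ such that $\Sigma_{v_i} \simeq \sigma_0$ for every $i$.}

\medskip

\noindent\emph{Proof.} Let $k_0 = \mathbb{F}_q(t)$, whose completion at $0$ is $F$. By the theorem of Katz and Gabber \cite[Theorem~1.4.1]{katz}, the inclusion of the absolute Galois group of $F$ in that of $k_0$ has a continuous retraction. This retraction is compatible with constant field extensions, kills inertia outside $\{0,\infty\}$, and kills wild inertia at $\infty$. It restricts to a retraction $\kappa_0 : \mathcal{W}_{k_0} \rightarrow \mathcal{W}_F$.

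The image of inertia at $\infty$ under $\varphi \circ \kappa_0$ is cyclic, of some order $e$ prime to $p$. Let $m \geq 2$ be a multiple of $e$ that is prime to $p$. By weak approximation and Krasner's lemma, there is a separable extension $k/k_0$ of degree $m$ in which $0$ splits completely and $\infty$ is totally ramified. Let $S$ be the set of places above $0$, and let $\kappa$ be the restriction of $\kappa_0$. Then $\kappa$ maps each decomposition group at $S$ isomorphically onto $\mathcal{W}_F$, and $\Phi_{v_i} \simeq \varphi$. By Abhyankar's lemma, $\Phi$ is unramified outside $S$.

The components of $\Phi$ are irreducible, and have finite image up to a unitary power of $|\cdot|$. The global Langlands correspondence for $\GL_n$, which is compatible with the local one at every place \cite[Th\'eor\`eme~VI.9 and Corollaire~VII.5]{laf}, provides $\Sigma$. \qed

\bigskip

\noindent{\bf 2.4} From now on $\A = \A_k$. Put $\Phi_\lambda = \varphi_\lambda \circ \kappa$ and
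\begin{equation*}
   L_\beta^S(s,\lambda) = L^S(s, r_\beta \circ \Phi_\lambda), \qquad
   c_\beta(\lambda) = L_\beta^S(0,\lambda) / L_\beta^S(1,\lambda).
\end{equation*}
These functions depend on $\lambda$ only through $\ell_\beta(\lambda)$.

We use Weil's theorem on Artin $L$-functions. Let $\tau$ be a representation of $\mathcal{W}_k$ with finite image, twisted by a unitary power of $|\cdot|$. On the real axis, the complete $L$-function $L(s,\tau)$ has poles of order $\dim \tau^{\mathcal{W}_k}$ at $s = 0$ and $s = 1$, has no other pole, and can vanish only at $s = 1/2$. Its order at $1/2$ is the same for $\tau$ and for the dual of $\tau$.

Let $z_\beta \geq 0$ be the order at $s = 1/2$ of the complete $L$-function of the part of $r_\beta \circ \Phi$ on which $\langle \nu, \alpha^\vee \rangle = 1/2$. Thus \eqref{hyp} gives
\begin{equation} \label{z}
   z_{-\beta} = 0 \quad \text{for all } \beta \in \Delta(P).
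\end{equation}
Because $\kappa$ is surjective, $\Phi$ and $\varphi$ have the same invariants in every representation of $\widehat{M}$. Hence
\begin{align*}
   \ord_\beta L(0, r_\beta \circ \Phi_\lambda) & = z_\beta - a_\beta - b_{-\beta}, \\
   \ord_\beta L(1, r_\beta \circ \Phi_\lambda) & = z_{-\beta} - a_\beta - b_\beta.
\end{align*}
The local factors of these two functions at a place of $S$ have orders $-a_\beta$ and $-b_\beta$, respectively. Removing them gives
\begin{align}
   \ord_\beta L_\beta^S(1,\lambda) & = z_{-\beta} - a_\beta + (m-1) b_\beta, \label{ordL} \\
   \ord_\beta \, c_\beta & = z_\beta - z_{-\beta} + m a_\beta - (m-1) b_\beta - b_{-\beta}. \label{ordc}
\end{align}

\bigskip

\noindent{\bf 2.5. Remark.} Linear Levi subgroups include those contained in a Siegel Levi subgroup of a split classical group, and all proper Levi subgroups of $G_2$. More generally, suppose that $G$ has simply connected derived group and that its center is a torus. Every split adjoint group is the adjoint group of such a $G$. A Levi subgroup of type $A$ is then $(D \times Z)/C$, where $D = \prod {\rm SL}_{n_i}$, $C$ is the center of $D$, and $Z$ is a split torus containing $C$. Two surjections from lattices onto $X^*(C)$ become isomorphic after adding free summands that map to zero. So this Levi subgroup becomes linear once $G$ is multiplied by a suitable split torus.

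\section{Embeddings in automorphic forms}

\noindent{\bf 3.1} We begin with the properties of the local intertwining operators
\begin{equation*}
   J_{Q'|Q}(\lambda) : i_Q(\lambda) \rightarrow i_{Q'}(\lambda), \qquad
   J_{Q'|Q}(\lambda) f(x) = \int_{N_{Q'}(F) \cap N_{\overline{Q}}(F)} f(nx) \, dn.
\end{equation*}
They are rational in $|\cdot|^\lambda$. See \cite[\S\S~IV.1--IV.3]{wa} and \cite{sil}.

\begin{itemize}

\item[(i)] (Factorization). \emph{The operator $J_{Q'|Q}$ is a composite of operators between adjacent parabolic subgroups, one for each $\gamma \in \Delta(Q) \setminus \Delta(Q')$. The singularities of the factor attached to $\gamma$ depend only on $\ell_\gamma(\lambda)$. Since $\sigma_0$ is supercuspidal, this factor is holomorphic where $\Re \, \ell_\gamma(\lambda) \neq 0$.}

\item[(ii)] (Convergence). \emph{If $\Re \, \ell_\gamma(\lambda) > 0$ for all $\gamma \in \Delta(Q) \setminus \Delta(Q')$, then the integral converges and $J_{Q'|Q}(\lambda) \neq 0$.}

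\item[(iii)] (Composition). \emph{There are non-zero meromorphic functions $j_\gamma = j_{-\gamma}$ of $\ell_\gamma(\lambda)$ such that
\begin{equation*}
   J_{Q''|Q'} \, J_{Q'|Q} = \Big( \prod_\gamma j_\gamma \Big) J_{Q''|Q},
\end{equation*}
where $\gamma$ runs over the elements of $\Delta(Q')$ lying in neither $\Delta(Q)$ nor $\Delta(Q'')$.}

\item[(iv)] (Unitary axis). \emph{Let $\lambda \in i\fa_M$. Then $J_{Q|Q'}(\lambda)$ is the adjoint of $J_{Q'|Q}(\lambda)$ wherever they are defined. Suppose that the stabilizer of $\sigma_0 \otimes |\cdot|^\lambda$ in $W(M)$ is generated by the reflection in $\{\ell_\beta = 0\}$, and that $j_\beta$ has a pole at $\lambda$. Then $i_Q(\lambda)$ is irreducible.}

\end{itemize}

\bigskip

\noindent{\bf 3.2} Choose a Borel subgroup $B = TU$ contained in $P$, and a generic character $\theta$ of $U(k) \backslash U(\A)$. For $u \notin S$, let $K_u$ be the conjugate of $G(\mathcal{O}_u)$ by an element of $T_{\rm ad}(k_u)$ for which $\theta_u$ is unramified. Then $K_u = G(\mathcal{O}_u)$ for almost all $u$. The vectors fixed by $K^S = \prod_{u \notin S} K_u$ in the representation of $G(\A)$ induced from $\Sigma \otimes |\cdot|^\lambda$ along $Q$ form the space
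\begin{equation*}
   I_Q(\lambda) = i_Q(\lambda)^{\otimes m}.
\end{equation*}
As usual, we also regard its elements as functions on $N_Q(\A) M(k) \backslash G(\A)$. Let $E_Q({\bf f},\lambda)$ and $M_{Q'|Q}(\lambda)$ be the Eisenstein series and the global intertwining operators. Represent $W(M)$ by elements of $G(\mathbb{F}_q)$, and put
\begin{equation*}
   M(w,\lambda){\bf f}(x) = M_{w^{-1}Pw|P}(\lambda){\bf f}(w^{-1}x).
\end{equation*}
Property (v) below is the Gindikin--Karpelevich formula. For (vi) and (vii), see \cite[I.4.10, II.1.7, IV.1]{mw}. Property (viii) rests on the Casselman--Shalika formula \cite{cs}; see \cite{sh,lo}.

\begin{itemize}

\item[(v)] (Euler product). \emph{Up to a positive constant,
\begin{equation*}
   M_{Q'|Q}(\lambda) = \Big( \prod_{\gamma \in \Delta(Q) \setminus \Delta(Q')} c_\gamma(\lambda) \Big) J_{Q'|Q}(\lambda)^{\otimes m}.
\end{equation*}}

\item[(vi)] (Functional equations). \emph{We have $M_{Q|Q'} M_{Q'|Q} = 1$. If $w \in W(M)$ preserves the space of cusp forms $\Sigma$, then $E_P(M(w,\lambda){\bf f}, w\lambda) = E_P({\bf f},\lambda)$. The series $E_P$ and the operators $M(w,\lambda)$ are holomorphic on $i\fa_M$.}

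\item[(vii)] (Constant terms). \emph{The constant term of $E_P({\bf f},\lambda)$ along $P$ is the sum $\sum_{w \in W(M)} M(w,\lambda){\bf f}$. Let ${\bf f}(\lambda)$ be a meromorphic section of fixed level. If $M_{Q|P}(\lambda){\bf f}(\lambda)$ has no pole along a given hyperplane for any $Q \in \mathscr{P}(M)$, then neither has $E_P({\bf f}(\lambda),\lambda)$. At any point of holomorphy, the value of this family is an automorphic form.}

\item[(viii)] (Whittaker coefficient). \emph{We have
\begin{equation*}
   \int_{U(k) \backslash U(\A)} E_P({\bf f},\lambda)(n) \, \overline{\theta(n)} \, dn
   = {\rm Wh}({\bf f},\lambda) \prod_{\gamma \in \Delta(P)} L_\gamma^S(1,\lambda)^{-1},
\end{equation*}
where the linear form ${\rm Wh}(\cdot,\lambda)$ is entire in $\lambda$ and non-zero for every $\lambda$.}

\end{itemize}

Up to an exponential factor, ${\rm Wh}$ is the product of the Jacquet integrals at the places of $S$. It is non-zero because cusp forms on general linear groups are globally generic.

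\bigskip

\noindent{\bf 3.3. Theorem.} \emph{Suppose that $M$ is linear and that \eqref{hyp} holds. Let $G(F)$ act on functions on $G(k) \backslash G(\A)$ through the place $v_1$. Then there is an injective $G(F)$-equivariant map $\Psi$ from ${\rm Ind}_P^G \sigma$ to the space of automorphic forms on $G(k) \backslash G(\A)$. Its image is fixed by a compact open subgroup of $G(\A^{v_1})$.}

\bigskip

The proof uses the following lemma. Part (a) determines the relevant zeros and poles of the Plancherel measure by globalization, as in \cite{gl}. The computation of the sign in part (b) is a form of an argument of Keys and Shahidi \cite{ksh}.

\bigskip

\noindent{\bf 3.4. Lemma.} \emph{Let $\beta \in \Delta(P)$.
\begin{itemize}
\item[(a)] We have $\ord_\beta \, j_\beta = b_\beta + b_{-\beta} - 2a_\beta$. Moreover, $\ord_\beta \, J_{Q'|Q} \geq -a_\beta$ for all $Q, Q' \in \mathscr{P}(M)$.
\item[(b)] If $\ell_\beta(\nu) = 0$, then $\ord_\beta E_P({\bf f},\lambda) \geq a_\beta$ for every holomorphic section ${\bf f}$.
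\end{itemize}}

\noindent\emph{Proof.} (a) Let $Q$ and $Q'$ be adjacent and separated by $\beta$. By (iii), (v) and (vi), the function $j_\beta^m c_\beta c_{-\beta}$ is a non-zero constant. Formula \eqref{ordc} gives
\begin{equation*}
   \ord_\beta (c_\beta c_{-\beta}) = m(2a_\beta - b_\beta - b_{-\beta}),
\end{equation*}
which proves the first assertion. By (i), it is enough to prove the second for such adjacent $Q$ and $Q'$, and when $\ell_\beta(\nu) = 0$. In that case $b_{\pm\beta} = 0$. By (iv), $\|J_{Q'|Q}(\lambda)f\|^2 = j_\beta(\lambda) \|f\|^2$ on $i\fa_M$. Hence $\ord_\beta \, J_{Q'|Q} = -a_\beta$.

(b) If $a_\beta = 0$, the assertion follows from holomorphy on $i\fa_M$. Suppose that $a_\beta > 0$. Let $\widehat{M}_\beta$ be the Levi subgroup of $\widehat{G}$ with Lie algebra $\widehat{\mathfrak{m}} \oplus r_\beta \oplus r_{-\beta}$. Let $C$ be the identity component of the centralizer of $\varphi(\mathcal{W}_F)$ in $\widehat{M}_\beta$. It is reductive, because $\varphi$ has bounded image. By Schur's lemma $C \cap \widehat{M} = Z(\widehat{M})$, so $Z(\widehat{M})$ is a maximal torus of $C$.

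The group $C$ has roots, since $a_\beta > 0$, and they are all proportional. So it has semisimple rank one, and $a_\beta = 1$. A representative of the non-trivial element of its Weyl group normalizes $\widehat{M}$. It defines an element $w \in W(M)$, which is the reflection in $H_\beta$. This representative centralizes $\Phi(\mathcal{W}_k) = \varphi(\mathcal{W}_F)$, so $w$ fixes the Satake parameters of $\Sigma$. By strong multiplicity one and multiplicity one for general linear groups \cite{ps}, $w$ preserves the space $\Sigma$.

Let $\lambda_0$ be a generic point of $H_\beta \cap i\fa_M$. An element of $W(M)$ that stabilizes $\sigma_0 \otimes |\cdot|^{\lambda_0}$ fixes $H_\beta$ pointwise, so it is $1$ or $w$. By (a), $j_\beta$ has a pole along $H_\beta$. By (iv), $I_P(\lambda_0)$ is then an irreducible representation of $G(F)^m$. Hence $M(w,\lambda_0)$ acts on it by a scalar $\epsilon$.

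By \eqref{ordL}, $L_\beta^S(1,\lambda)$ has a simple pole along $H_\beta$. So the coefficient in (viii) equals $\ell_\beta(\lambda) R({\bf f},\lambda)$, where the linear form $R(\cdot,\lambda)$ is holomorphic and non-zero at $\lambda_0$. Since $\ell_\beta(w\lambda) = -\ell_\beta(\lambda)$, the functional equation gives
\begin{equation*}
   R(M(w,\lambda){\bf f}, w\lambda) = -R({\bf f},\lambda).
\end{equation*}
Therefore $\epsilon = -1$. The functional equation at $\lambda_0$ now reads $E_P({\bf f},\lambda_0) = -E_P({\bf f},\lambda_0)$. Thus $E_P({\bf f},\lambda)$ vanishes on $H_\beta \cap i\fa_M$, and hence along $H_\beta$. \qed

\bigskip

\noindent{\bf 3.5.} \emph{Proof of theorem.} We first choose sections at $v_2, \ldots, v_m$.

Fix a non-zero vector $e$ in the space of $\sigma_0$ and a compact open subgroup $N_0$ of $N(F)$. Let $g'(\lambda) \in i_{\overline{P}}(\lambda)$ be the holomorphic section that is supported on $\overline{P}(F) N_0$ and equal to $e/{\rm vol}(N_0)$ on $N_0$. Put
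\begin{equation*}
   g(\lambda) = J_{P|\overline{P}}(\lambda) g'(\lambda), \quad \text{so that} \quad g(\lambda)(1) = e.
\end{equation*}

Let $P_+ \in \mathscr{P}(M)$ be defined by
\begin{equation*}
   \Delta(P_+) = \{ \gamma : \ell_\gamma(\nu) > 0 \} \cup \{ \gamma \in \Delta(P) : \ell_\gamma(\nu) = 0 \}.
\end{equation*}
By (ii), $J_{P|P_+}(\lambda)$ is holomorphic and non-zero at $\nu$. Choose a vector $h'$ and an element $x_0 \in G(F)$ such that
\begin{equation*}
   h(\lambda) = J_{P|P_+}(\lambda) h' \quad \text{satisfies} \quad h(\nu)(x_0) \neq 0.
\end{equation*}

For $f$ in the common space of the representations $i_P(\lambda)$, define
\begin{equation*}
   {\bf f}(\lambda) = f \otimes g(\lambda) \otimes h(\lambda)^{\otimes (m-2)}, \qquad
   \Psi(f,\lambda) = E_P({\bf f}(\lambda),\lambda).
\end{equation*}
We claim that $\Psi(f,\lambda)$ is holomorphic at $\nu$. By (i), (v) and (vii), its poles near $\nu$ lie on the hyperplanes $H_\beta$ with $\beta \in \Delta(P)$. So it suffices to prove that $\ord_\beta \Psi(f,\lambda) \geq 0$ for each such $\beta$.

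{\sc Case 1}: $\ell_\beta(\nu) = 0$. The section $h$ is holomorphic at $\nu$, and $\ord_\beta \, g \geq -a_\beta$ by Lemma~3.4(a). This possible pole is cancelled by the zero in Lemma~3.4(b).

{\sc Case 2}: $\ell_\beta(\nu) \neq 0$. Then $a_\beta = 0$, and no local intertwining operator has a pole along $H_\beta$. By (vii), we must show that $\ord_\beta (M_{Q|P} {\bf f}) \geq 0$ for every $Q \in \mathscr{P}(M)$. If $\beta \in \Delta(Q)$, this is clear from (v), because $c_\beta$ does not occur.

Suppose that $\beta \notin \Delta(Q)$. By (iii), the vector $J_{Q|P} \, g = J_{Q|P} J_{P|\overline{P}} \, g'$ contains the factor $j_\beta$. By Lemma~3.4(a), this factor has order $b_\beta + b_{-\beta}$.

If $\ell_\beta(\nu) > 0$, then $b_\beta = 0$. Formulas \eqref{z} and \eqref{ordc} give
\begin{equation*}
   \ord_\beta (M_{Q|P} {\bf f}) \geq (z_\beta - b_{-\beta}) + b_{-\beta} \geq 0.
\end{equation*}

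If $\ell_\beta(\nu) < 0$, then $b_{-\beta} = z_\beta = 0$. Also $\beta \notin \Delta(P_+)$, so each of the $m-2$ vectors $J_{Q|P} \, h = J_{Q|P} J_{P|P_+} h'$ contains the factor $j_\beta$ as well. Formulas \eqref{z} and \eqref{ordc} give
\begin{equation*}
   \ord_\beta (M_{Q|P} {\bf f}) \geq -(m-1) b_\beta + b_\beta + (m-2) b_\beta = 0.
\end{equation*}

This proves the claim. Put $\Psi(f) = \Psi(f,\nu)$. For generic $\lambda$, the map $\Psi(\cdot,\lambda)$ is $G(F)$-equivariant on $i_P(\lambda)$. By holomorphy, $\Psi$ is equivariant on $i_P(\nu) = {\rm Ind}_P^G \sigma$. Its level away from $v_1$ does not depend on $f$.

It remains to prove injectivity. Let $x \in G(\A)$ have an arbitrary component $x_1$ at $v_1$, the component $x_0$ at $v_3, \ldots, v_m$, and trivial components elsewhere. We evaluate the constant term of $\Psi(f,\lambda)$ along $P$ at the points $lx$, for $l \in M(\A)$.

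Let $w \in W(M)$ be non-trivial, and put $Q = w^{-1}Pw$. By (iii) and (v), the factor at $v_2$ of the term indexed by $w$ is a scalar multiple of
\begin{equation*}
   J_{Q|\overline{P}}(\lambda) g'(\lambda)(w^{-1} l_{v_2}).
\end{equation*}
This is an integral of values of $g'(\lambda)$ on the set $N_Q(F) w^{-1} l_{v_2} \subset w^{-1} P(F)$. That set is disjoint from the open cell $\overline{P}(F) P(F)$, so the integral is zero.

Hence only $w = 1$ contributes. Up to a character of $l$, the constant term is therefore the cusp form in $\Sigma$ that is spherical outside $S$ and has component
\begin{equation*}
   f(x_1) \otimes e \otimes h(\lambda)(x_0)^{\otimes (m-2)}
\end{equation*}
at $S$. A constant term is a finite linear combination of values, so this identity persists at $\lambda = \nu$. If $f \neq 0$, choose $x_1$ with $f(x_1) \neq 0$. Then the constant term is non-zero, and so $\Psi(f) \neq 0$. \qed

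\section{Invariant norms and square integrable forms}

\noindent{\bf 4.1. Valuations of exponents.} Let $\val$ be the valuation on $\mathbb{C} \simeq \overline{\mathbb{Q}}_p$ with $\val(q) = 1$, and let $|\cdot|_p$ be an associated absolute value. For $\mu \in X_*(T)$, put $t_\mu = \mu(t^{-1})$. If $\omega_\sigma$ is the central character of $\sigma$, define $y_\sigma \in \fa_M$ by
\begin{equation*}
   \langle y_\sigma, \mu \rangle = \val \, \omega_\sigma(t_\mu), \qquad \mu \in X_*(A).
\end{equation*}
Let $\mathscr{C} \subset \fa$ be the convex hull of $W\rho$; compare \cite{st,dat}. It is stable under $-1$, and its support function is
\begin{equation*}
   \rho^+(\mu) = \max_{x \in \mathscr{C}} \langle x, \mu \rangle
   = \frac{1}{2} \sum_{\langle \alpha, \mu \rangle > 0} \langle \alpha, \mu \rangle.
\end{equation*}
Let $Q = LN_Q$ be a parabolic subgroup containing $T$, with modulus character $\delta_Q$. If $\mu$ is central in $L$ and non-negative on the roots in $N_Q$, then $\val \, \delta_Q^{1/2}(t_\mu) = \rho^+(\mu)$.

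We shall need the implication
\begin{equation} \label{wall}
   b_\beta \neq 0 \ \Longrightarrow \ \langle y_\sigma, \alpha^\vee \rangle = -1 \text{ for some } \alpha \text{ over } \beta.
\end{equation}
To see it, write $\sigma = \sigma_1 \otimes |\cdot|^\lambda$, where the parameter of $\sigma_1$ has finite image. Then $\langle y_\sigma, \mu \rangle = \val(q^{\langle \lambda, \mu \rangle})$ for all $\mu \in X_*(T)$, since both sides are additive, are invariant under $W_M$, and agree on $X_*(A)$. If $b_\beta \neq 0$, then $q^{\langle \lambda, \alpha^\vee \rangle + 1}$ is a root of unity for some $\alpha$ over $\beta$. This gives \eqref{wall}.

\bigskip

\noindent{\bf 4.2. Lemma.} \emph{Suppose that $y_\sigma \in \mathscr{C}$, and let $\Psi$ be as in Theorem~3.3. Then every function $\Psi(f)$ is $p$-adically bounded on $G(\A)$.}

\medskip

\noindent\emph{Proof.} Write $V = {\rm Ind}_P^G \sigma$, and embed $T(F)$ in $T(\A)$ at $v_1$. The quotient of $T(k) \backslash T(\A)$ by the group of the $t_\mu$ is compact. By reduction theory \cite{ha}, \cite[I.2.1]{mw}, there is therefore a compact set $\Omega$ such that
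\begin{equation*}
   G(\A) = G(k) \cdot \{ t_\mu : \mu \text{ dominant} \} \cdot \Omega.
\end{equation*}
Modulo the level of $\Psi(f)$, the set $\Omega$ is finite. So it is enough to bound $\xi(t_\mu f)$ as $\mu$ runs over the dominant cocharacters, where $f \in V$ and $x \in G(\A^{v_1})$ are fixed and $\xi$ is the linear form $f' \mapsto \Psi(f')(x)$ on $V$.

Let $K'$ be the compact open subgroup in Theorem~3.3. For each standard parabolic subgroup $Q$, the form $\xi$ is invariant under the group $\Lambda_Q = N_Q(k) \cap xK'x^{-1}$. This group is cocompact in $N_Q(F)$, because $N_Q(k) \backslash N_Q(\A)$ is compact.

Let $\mu_1, \ldots, \mu_d$ generate the monoid of dominant cocharacters. Fix $i$, and let $Q$ be the standard parabolic subgroup whose unipotent radical contains exactly the roots with $\langle \alpha, \mu_i \rangle > 0$. The element $t_{\mu_i}$ acts locally finitely on the unnormalized Jacquet module $V_{N_Q}$. By the geometric lemma, each of its eigenvalues has valuation
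\begin{equation*}
   \rho^+(\mu_i) + \langle w y_\sigma, \mu_i \rangle
\end{equation*}
for some $w \in W$. This is non-negative, because $-wy_\sigma \in \mathscr{C}$. Hence there is a monic polynomial $R_i \in \overline{\mathbb{Z}}_p[X]$ such that $f_i = R_i(t_{\mu_i}) f$ has image zero in $V_{N_Q}$.

Let $\mu = \sum n_j \mu_j$ with all $n_j \geq 0$, and let $N_1$ be a compact open subgroup of $N_Q(F)$ that fixes $f_i$. The function $n \mapsto \xi(n t_\mu f_i)$ on $N_Q(F)$ is left invariant under $\Lambda_Q$ and right invariant under $t_\mu N_1 t_\mu^{-1}$. There is a bound $n_0$, independent of the $n_j$ with $j \neq i$, such that
\begin{equation*}
   N_Q(F) = \Lambda_Q \cdot t_\mu N_1 t_\mu^{-1} \quad \text{whenever } n_i \geq n_0.
\end{equation*}
For such $\mu$ the function is constant. Its average over a large compact open subgroup vanishes, because $t_\mu f_i$ has image zero in $V_{N_Q}$. Thus $\xi(t_\mu f_i) = 0$ whenever $n_i \geq n_0$.

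So the function $(n_1, \ldots, n_d) \mapsto \xi(t_\mu f)$ satisfies, in each variable and beyond a fixed bound, a monic linear recurrence with coefficients in $\overline{\mathbb{Z}}_p$. All its values lie in the $\overline{\mathbb{Z}}_p$-module generated by finitely many of them. \qed

\bigskip

\noindent{\bf 4.3. Theorem.} \emph{Suppose that $M$ is linear and that \eqref{hyp} holds. Let $\pi$ be an irreducible subrepresentation of ${\rm Ind}_P^G \sigma$. The following are equivalent:
\begin{itemize}
\item[(a)] ${\rm Ind}_P^G \sigma$ has a $G(F)$-invariant norm;
\item[(b)] $\pi$ has a $G(F)$-invariant norm;
\item[(c)] $\pi$ is locally integral;
\item[(d)] $y_\sigma \in \mathscr{C}$.
\end{itemize}
In particular, if $\langle \nu, \alpha^\vee \rangle \neq 1/2$ for all roots $\alpha$, then {\rm (b)}, {\rm (c)} and {\rm (d)} are equivalent for every irreducible $\pi$ with cuspidal support $(M,\sigma)$.}

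\medskip

\noindent\emph{Proof.} The last assertion follows from the first, because such a $\pi$ embeds in ${\rm Ind}_P^G \sigma$ for some $P \in \mathscr{P}(M)$. It is clear that (a) implies (b) and that (b) implies (c). If (d) holds, Theorem~3.3 and Lemma~4.2 show that
\begin{equation*}
   \|f\| = \sup_{x \in G(\A)} |\Psi(f)(x)|_p
\end{equation*}
is an invariant norm, which gives (a).

Now suppose that $y = y_\sigma \notin \mathscr{C}$. We show that (c) fails. Identify $\fa$ with its dual by a $W$-invariant inner product. Let $x$ be the point of $\mathscr{C}$ nearest to $y$, and put $\mu = y - x$. Since $W_M$ fixes $y$, it fixes $\mu$, so that $\mu \in X_*(A) \otimes \mathbb{R}$. Moreover,
\begin{equation*}
   \langle y, \mu \rangle > \langle x, \mu \rangle = \rho^+(\mu).
\end{equation*}
The point $x$ is a convex combination of points $w\rho$ whose closed Weyl chamber contains $\mu$. If $\langle \alpha, \mu \rangle > 0$, each of these points satisfies $\langle w\rho, \alpha^\vee \rangle \geq 1$. Hence $\langle y, \alpha^\vee \rangle > \langle x, \alpha^\vee \rangle \geq 1$. So every root with $|\langle y, \alpha^\vee \rangle| \leq 1$ vanishes on $\mu$. By \eqref{wall}, we conclude that $\langle \beta, \mu \rangle = 0$ whenever $b_\beta + b_{-\beta} \neq 0$.

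Let $Q$ and $Q'$ be adjacent, separated by a root $\beta$ with $b_\beta = b_{-\beta} = 0$. By Lemma~3.4(a), the operators $\ell_\beta^{a_\beta} J_{Q'|Q}$ and $\ell_\beta^{a_\beta} J_{Q|Q'}$ are holomorphic at $\nu$, and their composite at $\nu$ is a non-zero scalar. Thus $i_Q(\nu) \simeq i_{Q'}(\nu)$.

Start at a generic point of the chamber of $P$ in $X_*(A) \otimes \mathbb{R}$, and move in the direction $\mu$. This ray crosses walls one at a time, and only walls that do not contain $\mu$. It ends in the chamber of some $Q \in \mathscr{P}(M)$, whose closure contains $\mu$. By the two previous paragraphs, $i_P(\nu) \simeq i_Q(\nu)$. So $\pi$ embeds in $i_Q(\nu)$, and $\delta_Q^{1/2} \sigma$ is a quotient of $\pi_{N_Q}$.

Choose $\mu' \in X_*(A)$ in the open chamber of $Q$ with $\langle y, \mu' \rangle > \rho^+(\mu')$. Let $K$ be a sufficiently small compact open subgroup with an Iwahori factorization along $Q$. By Jacquet's lemma \cite[\S\S~3.3, 4.1]{cas}, the map $\pi^K \rightarrow \pi_{N_Q}^{K \cap M(F)}$ is surjective. It intertwines $[K t_{\mu'}^{-1} K]$ with $\delta_Q(t_{\mu'}) \, t_{\mu'}^{-1}$. So this Hecke operator has the eigenvalue
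\begin{equation*}
   \delta_Q^{1/2}(t_{\mu'}) \, \omega_\sigma(t_{\mu'})^{-1},
\end{equation*}
whose valuation $\rho^+(\mu') - \langle y, \mu' \rangle$ is negative. Hence (c) fails. \qed

\bigskip

\noindent{\bf 4.4. Aubert duals of discrete series.} For an irreducible representation $\tau$ of $G(F)$, let ${\rm D}(\tau)$ be its Aubert dual \cite{au}. It is irreducible and has the same cuspidal support as $\tau$. The normalized Jacquet modules of ${\rm D}(\tau)$ along $Q$ and of $\tau$ along $\overline{Q}$ have the same central exponents.

\bigskip

\noindent{\bf Corollary.} \emph{Let $G$ be semisimple, and let $\tau$ be an irreducible square integrable representation of $G(F)$ with cuspidal support $(M,\sigma)$. Suppose that $M$ is linear and that $\langle \nu, \alpha^\vee \rangle \neq 1/2$ for all roots $\alpha$. Then ${\rm D}(\tau)$ is the component at $v_1$ of an irreducible subrepresentation of $L^2(G(k) \backslash G(\A))$.}

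\medskip

\noindent\emph{Proof.} Embed $\pi = {\rm D}(\tau)$ in some ${\rm Ind}_P^G \sigma$ and apply Theorem~3.3. Let $Q = LN_Q$ be a standard parabolic subgroup. Taking the constant term along $Q$ and restricting it to $L(F) \times G(\A^{v_1})$ factors through the Jacquet module of $\pi$. So the real parts of the exponents of the forms in $\Psi(\pi)$ are real parts of exponents of $\pi$.

By Casselman's criterion for $\tau$ \cite[\S~4.4]{cas}, these are combinations of the simple roots of $Q$ with strictly negative coefficients. By Langlands' criterion \cite[I.4.11]{mw}, the forms in $\Psi(\pi)$ are square integrable. They generate an admissible unitary representation of $G(\A)$. This representation is semisimple, and $\pi$ maps non-trivially to one of its irreducible summands. \qed

\bigskip

\noindent{\bf 4.5. A note on the hypotheses.} As an example, let $G$ be the split group ${\rm SO}_{2n}$ or ${\rm SO}_{2n+1}$, in any characteristic. Let $n = n_1 + \cdots + n_r$ and
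\begin{equation*}
   \sigma = \tau_1 \left| \det \right|^{x_1} \otimes \cdots \otimes \tau_r \left| \det \right|^{x_r},
\end{equation*}
where the $\tau_i$ are arbitrary unitary supercuspidal representations of $\GL_{n_i}(F)$. If the $x_i$ all lie in $\mathbb{Z}$, or all lie in $\frac{1}{2} + \mathbb{Z}$, then every $\langle \nu, \alpha^\vee \rangle$ is an integer. So \eqref{main} holds for every irreducible constituent of ${\rm Ind}_P^G \sigma$.

Condition \eqref{hyp} entered only through \eqref{z}. Theorems~3.3 and 4.3 therefore remain true without it whenever the central values that define the integers $z_{-\beta}$, for $\beta \in \Delta(P)$, are non-zero. We do not know how to arrange this for every $\sigma$. Linearity of $M$ was used for the Langlands correspondence, for the genericity of $\Sigma$, and for multiplicity one.

\end{document}
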